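\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
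\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}

\title{Relative toposes as base changes of finite functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every geometric morphism between Grothendieck toposes is a base change of the morphism of presheaf toposes induced by one fixed functor, which has finite fibres and acts between countable categories. The main classes of geometric morphisms are described in the same way. There is such a functor whose base changes are exactly the locally connected morphisms, while the base changes of its \emph{opposite} are exactly the tidy morphisms. The same holds for open and proper morphisms, and for totally connected and local morphisms. The functors involved satisfy Grothendieck's lifting conditions of smoothness and properness, so that the parallel between open and proper maps of toposes comes from the passage to opposite categories. As an application, every relative topos is presented by a functor with finite fibres carrying only its Giraud topology, and each of the above classes is characterized by a lifting condition on such a presentation.
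\end{abstract}

\tableofcontents

\section{Introduction}

A functor $p:\cD\to\cC$ can be regarded as a family of categories, and a geometric morphism as a family of toposes. The first kind of family produces the second: $p$ induces a morphism $C_p:\widehat{\cD}\to\widehat{\cC}$ of presheaf toposes, which can be pulled back to any topos mapping to $\widehat{\cC}$. Giraud studied this construction for fibrations \cite{Giraud}. In that case it yields only relative presheaf toposes.

To reach all relative toposes, Caramello and Zanfa \cite{CZ} keep the fibration and allow topologies on $\cD$ finer than Giraud's. Bartoli and Caramello \cite{BC1,BC2} study morphisms in that framework. In \cite{BC2} they introduce local fibrations, in which cartesian liftings exist only up to a covering, and relate them to locally connected and totally connected morphisms. In all these presentations, the geometry of the fibres is carried by the additional topology on $\cD$.

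This paper shows that the additional topology is never needed, once $p$ is allowed to be a general functor. One can even require $p$ to be \emph{finite}, meaning that each arrow of $\cC$ has finitely many preimages, and one can take the same $p$ for all relative toposes: \emph{there is a finite functor $p$ between countable categories such that every geometric morphism is a base change of $C_p$}. Thus every Grothendieck topos is a fibre, at a suitable point, of one family whose members over the objects of $\cC$ are presheaf toposes on finite categories.

Our main theorem (Theorem \ref{main}) says that this description also captures the geometry of a morphism. Grothendieck defined smooth and proper functors by conditions on categories of liftings, and observed that a functor is proper exactly when its opposite is smooth \cite{Grothendieck,Maltsiniotis}. For toposes there is a well-known parallel between open and proper morphisms, and between locally connected and tidy morphisms \cite{MV,Elephant}, but no operation of reversing arrows is available to account for it. We prove that \emph{the locally connected morphisms are exactly the base changes of the finite functors whose categories of liftings are connected, and the tidy morphisms are exactly the base changes of their opposites}. Replacing ``connected'' by ``non-empty'' gives the open and the proper morphisms. Conditions on the fibres then give the surjective and connected variants, and the totally connected and local morphisms. In every case a single countable functor suffices. Hence any property of these morphisms which is stable under base change can be tested on one morphism of presheaf toposes.

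Several earlier results are close to ours. That lifting conditions on $p$ give properties of $C_p$ is elementary and largely known \cite[C3]{Elephant}, \cite{Denseness}; our contribution is the converse, that all morphisms with these properties arise in this way. Site characterizations of the classes above, in which the topology plays the main role, are due to Joyal and Tierney \cite{JT}, Moerdijk \cite{Moerdijk}, and Moerdijk and Vermeulen \cite{MV}. Anel and Weinberger \cite{AW} treat smooth and proper maps of categories and of toposes as separate instances of one definition, and Townsend \cite{Townsend} explains the parallel for locales by an order duality. The idea of obtaining a universal family from a generic presentation is not new: see \cite{HT,MW} for bundles of locales and \cite{Maruyama} for higher toposes. The new point here is that the universal family is a mere functor, and that there is one for each class. Finally, the idea of encoding coverings in the arrows between successive levels comes from the representation of quasi-Polish spaces as spaces of ideals \cite{deBrecht} and of second countable compact $T_1$ spaces by posets with finite levels \cite{BBV}. These results are precursors of the case of a countably based space over a point.

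The sections are organized as follows.

Section \ref{sec:prel} recalls the Giraud topology of a functor, the classes of geometric morphisms that we consider, and their base change properties. These recalled facts are standard, and the proofs use none of the results of \cite{BC1,BC2}.

Section \ref{sec:finite} attaches to each class a lifting condition on finite functors. We compute the fibres of $C_p$ and compare the condition on $p$ with the property of $C_p$.

Section \ref{sec:universal} constructs the universal functors. Their base objects are finite fragments of sites. The main step is an extension property for the realizations of such fragments in a relative topos, and this is where the hypothesis on the morphism is used.

Section \ref{sec:main} proves the main theorem. We deduce the presentation of relative toposes by Giraud topologies, and then the duality between the classes.

\section{Preliminaries}\label{sec:prel}

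All toposes are Grothendieck toposes, and pullbacks of toposes are bipullbacks. A \emph{base change} of a geometric morphism is its pullback along an arbitrary geometric morphism. We write $\widehat{\cC}$ for the topos of presheaves on $\cC$ and $\widehat{\cC}_J$ for the topos of $J$-sheaves.

\subsection{Functors and Giraud topologies}

A functor $p:\cD\to\cC$ between small categories induces a geometric morphism $C_p:\widehat{\cD}\to\widehat{\cC}$. Its inverse image $p^*$ is composition with $p$, with adjoints $p_!\dashv p^*\dashv p_*$.

\begin{defn}
Let $J$ be a topology on $\cC$. The \emph{Giraud topology} $J_p$ on $\cD$ is generated by the sieves $\{w:d'\to d\mid p(w)\in R\}$, for $d$ in $\cD$ and $R$ a $J$-covering sieve on $p(d)$.
\end{defn}

This is the smallest topology making $p$ a comorphism of sites \cite[Section 3.3.1]{Denseness}. The generating sieves are the pullbacks to representables of the monomorphisms $p^*(R)\rightarrowtail p^*\cC(-,c)$, for $R\in J(c)$. This gives the following known fact (see \cite{CL}).

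\begin{prop}\label{giraud}
The subtopos $\widehat{\cD}_{J_p}$ of $\widehat{\cD}$ is the pullback of $\widehat{\cC}_J$ along $C_p$.\qed
\end{prop}

By Diaconescu's theorem, geometric morphisms $\cE\to\widehat{\cC}$ correspond to flat functors $\Phi:\cC\to\cE$. We write $\cC_\Phi$ for the category of elements of $\Phi$, an internal category of $\cE$. Flatness means that $\cC_\Phi$ is cofiltered.

\subsection{Classes of relative toposes}

A relative topos $f:\cF\to\cE$ is the topos of sheaves on a site internal to $\cE$. As usual, we speak of the objects of $\cE$ as \emph{sets}, we write $\Delta\dashv\Gamma$ for $f$, and we reason in the internal logic, without excluded middle or choice.

A set is \emph{finite} if it is in bijection with some $\{0,\dots,n-1\}$. Finitely many choices can be made constructively, and finite colimits of finite sets are finite. Finite combinatorial structures are coded by natural numbers, so the internal set of such structures is the constant object on the external one.

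An object of $\cF$ is \emph{positive} if every epimorphic family onto it is inhabited. In this language, $f$ is:
\begin{itemize}
\item \emph{open} if $\cF$ is generated by positive objects, and an open surjection if moreover $1$ is positive;
\item \emph{locally connected} if $\Delta$ has a left adjoint $\pi_0$, in which case $\cF$ is generated by its \emph{connected} objects, those with $\pi_0=1$;
\item \emph{totally connected} if moreover $\pi_0$ preserves finite limits;
\item \emph{proper} if every epimorphic family onto $1$ has a finite epimorphic subfamily;
\item \emph{tidy} if $\Gamma$ preserves filtered colimits, and \emph{local} if it preserves all colimits;
\item \emph{connected} if $\Delta$ is fully faithful.
\end{itemize}
Tidy morphisms are proper. Externally, $f$ is locally connected (resp.\ open) if and only if $f^*$ (resp.\ its action on subobjects) has an $\cE$-indexed left adjoint. For all this, and for the next proposition, we refer to \cite[C3.1--C3.6]{Elephant} and \cite{MV}.

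\begin{prop}\label{stability}
\begin{enumerate}[(i)]
\item The following classes are stable under base change: open morphisms, proper morphisms, the surjections among either, locally connected morphisms, tidy morphisms, the connected ones among either, totally connected morphisms, local morphisms and localic morphisms.
\item Let $f'$ be the pullback of $f$ along $g$, and $g'$ the pullback of $g$ along $f$. The canonical transformation $g^*f_*\to f'_*g'^*$ is monic if $f$ is proper or $g$ is open. It is invertible if $f$ is tidy or $g$ is locally connected.
\end{enumerate}
\end{prop}

\subsection{Generating categories}

We continue to work over $\cE$. Let $\cA$ be a small full generating subcategory of $\cF$. A \emph{covering sieve} on an object $U$ of $\cF$ is a subpresheaf of $\Hom(-,U)|_{\cA}$ whose members form an epimorphic family. Its associated sheaf is $U$. If $U$ is positive, every covering sieve on it is inhabited. If $U$ and all the objects of $\cA$ are connected, every covering sieve on $U$ has a connected category of elements, because $\pi_0$ preserves colimits.

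The following form of the comparison lemma will identify the toposes that we construct.

\begin{prop}\label{dense}
Let $\chi:\cM\to\cF$ be a functor on a small category. Suppose that, for every finite diagram $(m_j)$ in $\cM$ and every cone $(U\to\chi m_j)$ in $\cF$, the object $U$ is covered by the arrows $\chi m\to U$ for which the composite cone is the image of a cone $(m\to m_j)$. Then $\chi$ induces an equivalence between $\cF$ and the topos of sheaves on $\cM$ for the topology of the sieves that $\chi$ sends to epimorphic families.
\end{prop}

\begin{proof}
The hypothesis implies that $\chi$ is flat. It remains to see that the associated geometric morphism is an inclusion. Its counit at $U$ is the arrow $\colim\chi m\to U$, where the colimit is taken over all the arrows $\chi m\to U$. The hypothesis for the empty diagram shows that this arrow is epic. Given $\chi m_1\to U\leftarrow\chi m_2$, the fibre product is covered by objects $\chi m$ with arrows $m_1\leftarrow m\to m_2$ compatible over $U$. Hence its two arrows to the colimit agree, and the counit is monic.
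\end{proof}

\section{From fibrations to finite functors}\label{sec:finite}

A fibration provides a universal lifting of each arrow of the base. We shall only ask that liftings exist, or that they be connected to one another.

\subsection{Lifting conditions}

Let $p:\cD\to\cC$ be a functor. We write $\cD_c$ for its fibre over $c$. For $u:c'\to c$, $d'\in\cD_{c'}$ and $d\in\cD_c$, let $\cD_u(d',d)$ be the set of arrows $d'\to d$ over $u$. This defines a profunctor $\cD_u:\cD_{c'}^{\op}\times\cD_c\to\Set$. A set-valued functor is called \emph{inhabited} or \emph{connected} if its category of elements is. Connected categories are by definition inhabited.

\begin{defn}\label{types}
Each row of the following table is a \emph{type}. A type specifies a class of geometric morphisms, a class of \emph{good} profunctors $P:L^{\op}\times K\to\Set$, and a class of \emph{admissible} finite categories.
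\begin{center}
\small
\begin{tabular}{c|l|l|l}
type & geometric morphisms & good profunctors & admissible\\\hline
$0$ & all & all & all\\\hline
$1$ & open & each $P(-,k)$ inhabited & all\\
$2$ & open surjections & each $P(-,k)$ inhabited & inhabited\\
$3$ & locally connected & each $P(-,k)$ connected & all\\
$4$ & connected, locally connected & each $P(-,k)$ connected & connected\\
$5$ & totally connected & each $P(-,k)$ connected & cofiltered\\\hline
$1^\circ$ & proper & each $P(l,-)$ inhabited & all\\
$2^\circ$ & proper surjections & each $P(l,-)$ inhabited & inhabited\\
$3^\circ$ & tidy & each $P(l,-)$ connected & all\\
$4^\circ$ & connected, tidy & each $P(l,-)$ connected & connected\\
$5^\circ$ & local & each $P(l,-)$ connected & filtered
\end{tabular}
\end{center}
We put $0^\circ=0$ and $\tau^{\circ\circ}=\tau$. A functor $p:\cD\to\cC$ is \emph{finite} if each arrow of $\cC$ is the image of finitely many arrows. A finite functor \emph{has type $\tau$} if its fibres are admissible and all the profunctors $\cD_u$ are good.
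\end{defn}

\begin{remarks}\label{remtypes}
\begin{enumerate}[(a)]
\item A finite functor $p$ has type $\tau$ if and only if $p^{\op}$ has type $\tau^\circ$.
\item Finite functors of a given type are stable under strict pullback and under disjoint union.
\item Apart from finiteness, types $1$ and $3$ are Grothendieck's smoothness conditions for the two basic localizers whose aspherical categories are the non-empty and the connected ones. Types $1^\circ$ and $3^\circ$ are the corresponding properness conditions \cite{Maltsiniotis}.
\end{enumerate}
\end{remarks}

\subsection{The fibres of a functor}

Let $p:\cD\to\cC$ be a functor and $\Phi:\cC\to\cE$ a flat functor. Working over $\cE$, we put $\cD_\Phi=\cD\times_{\cC}\cC_\Phi$, and we still write $p$ for the projection $\cD_\Phi\to\cC_\Phi$.

\begin{defn}
For $m$ in $\cD_\Phi$ and $u:\delta\to p(m)$ in $\cC_\Phi$, let $[u]_m$ be the sieve of the arrows $w:m'\to m$ such that $p(w)$ factors through $u$. Let $J_\Phi$ be the topology on $\cD_\Phi$ generated by these sieves.
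\end{defn}

\begin{prop}\label{fibre}
The base change of $C_p$ along the morphism $\cE\to\widehat{\cC}$ defined by $\Phi$ is the topos of sheaves on the internal site $(\cD_\Phi,J_\Phi)$.
\end{prop}

\begin{proof}
We compare the points of the two toposes in a topos $\cG$ over $\cE$, arguing in $\cG$. A point of the base change is a flat functor $\Psi$ on $\cD$ with a transformation $\theta:\Psi\to\Phi p$ whose transpose $\Lan_p\Psi\to\Phi$ is invertible. Without the last condition, a pair $(\Psi,\theta)$ is the same thing as a flat functor on $\cD_\Phi$: one takes the fibres of $\theta$, and the category of elements does not change.

Let $e:\cD_\Psi\to\cC_\Phi$ be the induced functor between categories of elements. The fibre of $\Lan_p\Psi\to\Phi$ over an element $\delta$ is the filtered colimit $\colim_x\cC_\Phi(ex,\delta)$. So the transpose is invertible if and only if, for all $\delta$:
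\begin{enumerate}[(a)]
\item there is an arrow $ex\to\delta$ for some $x$;
\item any two arrows $ex\rightrightarrows\delta$ are equalized by $e(w)$ for some $w:x'\to x$.
\end{enumerate}
On the other hand, the flat functor on $\cD_\Phi$ is $J_\Phi$-continuous if and only if:
\begin{enumerate}[(c)]
\item for every $u:\delta\to ex$ there is $w:x'\to x$ such that $e(w)$ factors through $u$.
\end{enumerate}
Assume (a) and (b), and take $u$ as in (c). Choose $v:ex_1\to\delta$ and a span $x_1\leftarrow x_2\to x$, and equalize the two resulting arrows $ex_2\rightrightarrows ex$. This proves (c). Conversely, assume (c). For (a), take any $x$ and a span $ex\leftarrow\delta'\to\delta$, and apply (c) to its left leg. For (b), apply (c) to an arrow of $\cC_\Phi$ equalizing the given pair.
\end{proof}

We call a category \emph{reduced} if $uv=1$ implies that $u$ and $v$ are identities. This condition is self-dual.

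\begin{cor}\label{essfibre}
If $\cC$ is reduced, the fibre of $C_p$ at the point defined by an object $c$ is $\widehat{\cD_c}$.
\end{cor}

\begin{proof}
Here $\Phi=\cC(c,-)$, and the initial object of $\cC_\Phi$ receives no arrow except its identity. So $\cD_c$ is a sieve in the category $\cD_\Phi$, and the smallest sieve $[u]_m$ on $m$ consists of all the arrows with domain in $\cD_c$. Hence $J_\Phi$ defines the open subtopos $\widehat{\cD_c}$.
\end{proof}

At other points the fibres can be much more complicated, as the following example shows.

\begin{remark}\label{interval}
Let $\cC$ be the poset $\cdots\to2\to1\to0$. Let $\cD_n$ be the set of open stars of the vertices and edges in the subdivision of $[0,1]$ into $4^n$ equal segments, ordered by inclusion. For $n'>n$, put $(n',U')\le(n,U)$ if $\overline{U'}\subseteq U$. The resulting finite functor $\cD\to\cC$ has types $4$ and $4^\circ$.

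Take $\Phi=1$. The fibre is a countably presented locale, hence is spatial \cite{FG}. Its points are the filters of $\cD$ meeting arbitrarily high levels. The members of such a filter shrink to a point $x\in[0,1]$, and the filter consists of all the stars containing $x$. So the fibre is the topos of sheaves on $[0,1]$. No fibration has this fibre, since the fibres of a fibration are presheaf toposes.
\end{remark}

\subsection{Types at the topos-level}

The conditions of Definition \ref{types} say that $p_!$ or $p_*$ can be computed in the fibres. To see this, consider the canonical maps
\begin{align}
\colim_{d'\in\cD_c^{\op}}\cD(d',d)&\longrightarrow\cC(c,pd),\label{left}\\
\colim_{d\in\cD_c}\cD(d',d)&\longrightarrow\cC(pd',c).\label{right}
\end{align}
The fibre of \eqref{left} over $u$ is the set of components of $\cD_u(-,d)$, and that of \eqref{right} is the set of components of $\cD_u(d',-)$. So a finite functor has type $1$ (resp.\ $3$) exactly when the maps \eqref{left} are surjective (resp.\ bijective). It has type $1^\circ$ (resp.\ $3^\circ$) exactly when the maps \eqref{right} are surjective (resp.\ bijective).

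\begin{prop}\label{easy}
If $p$ is a finite functor of type $\tau$, every base change of $C_p$ has type $\tau$.
\end{prop}

\begin{proof}
By Proposition \ref{stability}(i) it suffices to treat $C_p$ itself. Slicing $\widehat{\cC}$ replaces $p$ by a strict pullback of $p$, so the verifications below apply in every slice.

\emph{Type $1$.} Let $U\subseteq p^*Q$. By the existence of liftings, $c\mapsto\bigcup_{d\in\cD_c}U(d)$ is a subpresheaf of $Q$. It is the least one whose inverse image contains $U$, and its formation commutes with pullback along any $Q'\to Q$.

\emph{Type $3$.} We have $(p_!P)(c)=\colim_{d\in\cD_c^{\op}}P(d)$, since both sides are cocontinuous in $P$ and agree on representables by \eqref{left}. As $p^*Q$ is constant on $\cD_c$, we get $p_!(P\times_{p^*Q}p^*Q')\cong p_!P\times_QQ'$. So $p_!$ is indexed.

\emph{Type $1^\circ$.} Let $U\subseteq p^*N$ have global support, and regard it as an $N$-indexed cover of $1$. Given $c$, choose for each of the finitely many $d\in\cD_c$ an element $n_d\in U(d)\subseteq N(c)$. The members with indices $n_d$ cover $p^*\cC(-,c)$, because \eqref{right} is surjective.

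\emph{Type $3^\circ$.} By \eqref{right} we have $(p_*P)(c)=\lim_{d\in\cD_c^{\op}}P(d)$. Let $I$ be an internal filtered category of $\widehat{\cC}$ and $P$ a diagram on $p^*I$. At $c$, the comparison between $\colim_I p_*P$ and $p_*\colim_{p^*I}P$ is the map
\[
\colim_{i\in I(c)}\ \lim_{d\in\cD_c^{\op}}P(d)_i\longrightarrow\lim_{d\in\cD_c^{\op}}\ \colim_{i\in I(c)}P(d)_i .
\]
It is bijective, since $I(c)$ is filtered and $\cD_c$ is finite.

\emph{The other types.} In types $2$ and $2^\circ$, $p$ is surjective on objects, so $p^*$ is faithful. In types $4$ and $4^\circ$, the formulas above give $p_!p^*\cong1$ and $p_*p^*\cong1$ respectively. In type $5$, $p_!$ is computed by filtered colimits, so it preserves finite limits. In type $5^\circ$, the identity of $\cD_c$ has a cocone, so the limit over $\cD_c^{\op}$ is a retract of an evaluation functor. The displayed map is then bijective for every $I$.
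\end{proof}

Over a reduced base the converse holds as well.

\begin{prop}\label{converse}
Let $p:\cD\to\cC$ be a finite functor with $\cC$ reduced. If $C_p$ has type $\tau$, then so has $p$.
\end{prop}

\begin{proof}
We apply Proposition \ref{stability}(ii) to the pullback square of Corollary \ref{essfibre}.

First let $g=C_p$ and let $f$ be the point $c$. Evaluated at a set $N$ and an object $d$, the base change transformation is obtained by applying $\Hom(-,N)$ to \eqref{left}. So \eqref{left} is surjective if $C_p$ is open, and bijective if $C_p$ is locally connected.

Next let $f=C_p$ and let $g$ be the point $c$. Evaluated at a presheaf $P$, the transformation is obtained by applying $\Hom(-,P)$ to \eqref{right}, regarded as a map of presheaves in $d'$. So \eqref{right} is surjective if $C_p$ is proper, and bijective if $C_p$ is tidy.

Finally, $\widehat{\cD_c}\to\Set$ has type $\tau$ by stability. For a finite category $K$, the morphism $\widehat K\to\Set$ is surjective, connected, totally connected or local exactly when $K$ is inhabited, connected, cofiltered or filtered, respectively. So $\cD_c$ is admissible.
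\end{proof}

\section{The universal finite functors}\label{sec:universal}

Throughout this section we fix a type $\tau$, and the words ``good'' and ``admissible'' refer to it. We construct a finite functor of type $\tau$. An object of its base is a finite fragment of a site. The fibre over it is a distinguished part of the fragment, whose objects are small with respect to all the coverings recorded so far.

\subsection{Towers and stages}

Choose one category in each isomorphism class of admissible finite categories, and call these the \emph{shapes}.

\begin{defn}
A \emph{tower} $B$ consists of the following data.
\begin{enumerate}[(i)]
\item A finite set of \emph{blocks}, each having a shape and a \emph{degree} in $\mathbb N$.
\item A finite category, also written $B$, whose set of objects is the disjoint union of the sets of objects of the shapes of the blocks. Each block, that is, the corresponding copy of its shape, is a full subcategory. An arrow between objects of different blocks strictly lowers the degree.
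\item A finite set of \emph{names} $r$, each with an object $b_r$ and a sieve $|r|$ on $b_r$.
\end{enumerate}
A \emph{morphism} $\iota:B\to B'$ consists of a map of blocks preserving shapes and degrees, a functor acting on each block as the identity of its shape, and a map of names such that $b_{\iota r}=\iota b_r$ and $\iota|r|\subseteq|\iota r|$. The \emph{height} of a tower is the largest degree of its blocks, or $0$ if it has none.
\end{defn}

The degrees ensure that free constructions remain finite.

\begin{prop}\label{colimits}
\begin{enumerate}[(i)]
\item Adjoining to a tower finitely many arrows that lower the degree, and finitely many equations between arrows that lower the degree, gives a tower.
\item Towers have finite colimits, which are computed on the underlying categories as in $\mathbf{Cat}$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a category presented by finitely many blocks, finitely many generators lowering the degree, and finitely many equations between words lowering the degree. The number of such generators in a word is bounded by the height. So the category is finite, and the equations do not affect the blocks. This proves (i), where we take as sieves those generated by the old ones.

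Finite coproducts are disjoint unions. For the coequalizer of $\iota_1,\iota_2:B\to B'$, take the coequalizers of the sets of blocks and of names. Since $\iota_1$ and $\iota_2$ act as identities on shapes, the coequalizer in $\mathbf{Cat}$ has a presentation of the above form on the resulting blocks. Its generators are the arrows of $B'$ that lower the degree. Its equations are the composition table of $B'$ and the equations $\iota_1v=\iota_2v$, for $v$ lowering the degree. The sieve of a class of names is generated by the images of the sieves of its members.
\end{proof}

\begin{defn}\label{stage}
A \emph{stage} is a tower $B$ having a \emph{top} block $T_B$, of degree greater than that of every other block, such that:
\begin{enumerate}[(S1)]
\item for every name $r$, every arrow from an object of $T_B$ to $b_r$ belongs to $|r|$;
\item for every block $K\ne T_B$, the profunctor $B(-,-):T_B^{\op}\times K\to\Set$ is good.
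\end{enumerate}
\end{defn}

\begin{defn}
The category $\bC_\tau$ has as objects the stages, one in each isomorphism class. Its arrows $B'\to B$ are the identities and the morphisms of towers $B\to B'$ with $B'$ of greater height than $B$. We write $\iota_u$ for the morphism of towers given by an arrow $u$.

The category $\bD_\tau$ has as objects the pairs $(B,t)$ with $t\in T_B$. An arrow $w:(B',t')\to(B,t)$ consists of an arrow $u:B'\to B$ of $\bC_\tau$ and an arrow $\bar w:t'\to\iota_ut$ of $B'$. We then write $\iota_w$ for $\iota_u$. Composition is given by $\overline{ww'}=\iota_{w'}(\bar w)\,\bar w'$. Let $q_\tau:\bD_\tau\to\bC_\tau$ be the projection.
\end{defn}

\begin{prop}\label{qtau}
The functor $q_\tau$ is finite of type $\tau$. Both categories are countable with finite hom-sets, and $\bC_\tau$ is reduced.
\end{prop}

\begin{proof}
The fibre over $B$ is $T_B$, which is admissible. The profunctor over an identity is a hom-functor, which is good because representables are connected. If $u:B'\to B$ is not an identity, then $\iota_uT_B$ is a block of $B'$ other than the top one, and the profunctor over $u$ is good by (S2). The base is reduced because non-identity arrows change the height, always in the same direction. The other assertions are clear.
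\end{proof}

\subsection{Realizations in a relative topos}

Let $f:\cF\to\cE$ be a relative topos of type $\tau$. From now on we work over $\cE$. We choose a small full generating subcategory $\cA$ of $\cF$ as follows:
\begin{itemize}
\item in types $1$ and $2$, its objects are positive;
\item in types $3$, $4$ and $5$, its objects are connected;
\item in types $1^\circ,\dots,5^\circ$, it contains $1$ and is closed under subobjects, up to isomorphism.
\end{itemize}
In types $1^\circ$ and $2^\circ$, a finite diagram $X:K\to\cA$ is called \emph{good} if $\coprod_kX(k)\to1$ is epic. In types $3^\circ$, $4^\circ$ and $5^\circ$, it is called good if $\colim X\cong1$ in $\cF$. In the remaining types every finite diagram in $\cA$ is good.

\begin{defn}
A \emph{realization} of a tower $B$ consists of a functor $X:B\to\cA$ that is good on each block and, for each name $r$, a covering sieve $R_r$ on $X(b_r)$ containing $X(|r|)$. We denote the realized tower by $(B,X)$. A \emph{morphism} of realized towers $(B,X)\to(B',X')$ is a morphism $\iota$ with $X'\iota=X$ and $R'_{\iota r}=R_r$ for all $r$.
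\end{defn}

The realizations of $B$ form a set, that is, an object of $\cE$. Restriction of realizations therefore defines a functor
\[
\Phi:\bC_\tau\longrightarrow\cE,\qquad B\longmapsto\{\text{realizations of }B\}.
\]

\begin{remark}\label{operations}
We shall use three operations on realized towers.
\begin{enumerate}[(a)]
\item A finite diagram of realized towers has a cocone. Indeed, the realizations descend to the colimit of Proposition \ref{colimits}(ii).
\item Given a covering sieve $R$ on $X(b)$, we may adjoin a name $r$ with $b_r=b$, $|r|=\emptyset$ and $R_r=R$.
\item Given $h:X(b')\to X(b)$, with $b'$ of greater degree than $b$, we may adjoin an arrow $b'\to b$ realized by $h$. We may also impose an equation between arrows lowering the degree, provided it holds in $\cA$.
\end{enumerate}
\end{remark}

\subsection{Extending realized towers}

We now show that a realized tower can be completed to a stage, in enough ways to cover any given object. Fix a realized tower $(B,X)$. For $A\in\cA$ and $b\in B$, put
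\[
S(A,b)=\{a:A\to X(b)\mid X(v)\,a\in R_r\text{ for all names $r$ and all }v:b\to b_r\}.
\]
This is functorial in both variables. Each $S(-,b)$ is a covering sieve on $X(b)$, being a finite intersection of pullbacks of covering sieves.

\begin{defn}
A \emph{cone} $(A,G)$ consists of an object $A$ of $\cA$, a functor $G$ from $B$ to finite sets, and a transformation $\gamma:G\to S(A,-)$. A \emph{morphism} $(A',G')\to(A,G)$ consists of $\alpha:A'\to A$ and $\beta:G\to G'$ such that $\gamma'(\beta g)=\gamma(g)\,\alpha$ for all elements $g$ of $G$. A family of such morphisms \emph{covers} $(A,G)$ if the arrows $\alpha$ form an epimorphic family.

A \emph{solution} is a functor $l\mapsto(A_l,G_l)$ from an admissible finite category $L$ to cones such that the diagram $l\mapsto A_l$ is good and, for each block $K$, the profunctor $(l,k)\mapsto G_l(k)$ on $L^{\op}\times K$ is good. The cones $(A_l,G_l)$ are its \emph{members}.
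\end{defn}

A cone $(A,G)$ can be restricted along any arrow $A'\to A$ of $\cA$. Given two cones and an arrow $A\to A_1\times A_2$ with $A\in\cA$, we obtain a cone $(A,G_1\sqcup G_2)$ with a morphism to each of them. An element of $S(A,b)$ is the same thing as a cone $(A,B(b,-))$.

The proper and tidy cases need a preliminary step. Call a cone \emph{full} (resp.\ \emph{connected}) if the restriction of $G$ to each block is inhabited (resp.\ connected).

\begin{prop}\label{cones}
In types $1^\circ$ and $2^\circ$, every cone is covered by full cones. In types $3^\circ$, $4^\circ$ and $5^\circ$, every cone is covered by connected cones.
\end{prop}

\begin{proof}
Let $(A,G)$ be a cone and $K$ a block. Recall that the sheaf associated with $S(-,k)$ is $X(k)$, and that $X$ is good on $K$.

In the first case, $\coprod_{k\in K}S(-,k)\to1$ is locally surjective. So, after restricting along a cover of $A$, we have an element of some $S(A,k)$ with $k\in K$, and we add $B(k,-)$ to $G$. We do this for each block in turn.

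In the second case, $\colim_{k\in K}S(-,k)\to1$ is locally bijective, and $G$ is finite. So, after restricting along a cover of $A$, we may assume that $S(A,-)|_K$ has a component containing the image of $G|_K$. Write this component as a filtered colimit of finite functors. The map from $G|_K$ factors through one of them, and passing further in the colimit we may assume that it lands in a single component $H$. We obtain a factorization
\[
G|_K\longrightarrow H\longrightarrow S(A,-)|_K
\]
with $H$ finite and connected. Let $j:K\to B$ be the inclusion, and let $G'$ be the pushout of $G\leftarrow\Lan_j(G|_K)\to\Lan_jH$. Then $(A,G')$ is a cone with a morphism to $(A,G)$.

Since $j$ is fully faithful, $G'|_K\cong H$. There is no arrow from $K$ to another block of the same or of greater degree, so $G'$ agrees with $G$ on those blocks. Treating the blocks in order of decreasing degree, we therefore never spoil an earlier step, and we end with a cover by connected cones.
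\end{proof}

\begin{prop}\label{solutions}
There exists a solution, and every cone is covered by morphisms whose domains are members of solutions.
\end{prop}

\begin{proof}
Let $x$ be a cone. In types $0,\dots,5$ we construct a solution having $x$ as a member. Omitting $x$ from the construction proves the first assertion.

\emph{Type $0$.} The cone $x$ alone is a solution.

\emph{Types $1$ and $2$.} Each $S(-,b)$ is inhabited, so we can choose cones $x_b=(A_b,B(b,-))$ for all $b\in B$. In type $2$, $\cA$ is inhabited, and we also choose a cone $x_\emptyset$ with empty functor. Together with $x$, these cones form a solution indexed by a discrete category.

\emph{Types $3$ and $4$.} Choose the cones $x_b$, and in type $4$ a cone $x_\emptyset$, as above. Call these and $x$ the \emph{vertices}. For a vertex $y=(A,G)$, each $g\in G(b)$ gives a morphism $y\to(A,B(b,-))$. Since $S(-,b)$ is connected, the target is joined to $x_b$ by a zigzag of cones with functor $B(b,-)$, in which all the maps $\beta$ are identities. Inserting identity morphisms, we get a path
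\[
y\longleftarrow e_1\longrightarrow v_1\longleftarrow e_2\longrightarrow\cdots\longleftarrow e_n\longrightarrow x_b\qquad(n\ge2),
\]
in which $e_1$ is a copy of $y$ and the other intermediate cones have functor $B(b,-)$. In type $4$ the category $\cA$ is connected, and we likewise join every vertex to $x_\emptyset$, using the empty functor in place of $B(b,-)$.

Let $L$ consist of the vertices and of separate copies of the intermediate terms of all these paths. No two non-identity arrows are composable, so $L$ is a finite category. It is connected in type $4$. Consider the presheaf $l\mapsto G_l(b)$. An element over an intermediate term is connected along its path to an element over a vertex. An element $g$ over a vertex is connected, along the path chosen for $g$, to the element $1_b$ over $x_b$. So this presheaf is connected, and we have a solution.

\emph{Type $5$.} Write $x=(A,G)$. Consider the finite diagram formed by $X$, the object $A$ and the arrows $\gamma(g)$. Its limit is connected, since $\pi_0$ preserves finite limits. This limit is covered by the objects $A'$ of $\cA$ whose arrows to the $X(b)$ all lie in $S$, so there is at least one such $A'$. This gives a morphism of cones $(A',1)\to x$, where $1$ is the terminal functor. This morphism, as a diagram with two objects, is a solution.

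\emph{Types $1^\circ$ and $2^\circ$.} Apply Proposition \ref{cones} to the cone $(1,\emptyset)$. By properness, finitely many full cones cover it. They form a solution indexed by a discrete category. In type $2^\circ$ this category is not empty, since $\cF$ is not degenerate. Any further full cone can be added to this solution, and $x$ is covered by full cones.

\emph{Types $3^\circ$ and $4^\circ$.} In the same way we find connected cones $x_1,\dots,x_n$, the \emph{vertices}, whose objects $A_i$ cover $1$. An \emph{edge} from $i$ to $j$ is a connected cone $e$ with morphisms $e\to x_i$ and $e\to x_j$. By Proposition \ref{cones}, the objects $A_e$ of the edges from $i$ to $j$ cover $A_i\times A_j$. Hence the coequalizer of
\[
\coprod_eA_e\rightrightarrows\coprod_iA_i
\]
is $1$. It is the filtered colimit of the coequalizers obtained from finite families of edges. Since $\Gamma$ preserves filtered colimits, one of these coequalizers, $Q$, has a section $s:1\to Q$.

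Let $L$ be the category formed by the vertices and the chosen edges, so that $Q=\colim_LA_l$. Restrict each cone to the pullback of $A_l\to Q$ along $s$, which is a subobject of $A_l$. Colimits are stable under pullback, so the new diagram has colimit $1$. The cones are still connected, and we have a solution of type $3^\circ$. In type $4^\circ$, the components of $L$ give a finite coproduct decomposition of $1$. Since $\cF$ is connected, one of the summands is $1$, and we keep only the corresponding component.

The vertices of this solution cover $1$. So, by Proposition \ref{cones}, $x$ is covered by connected cones $y$ having a morphism to a vertex. Adjoin such a $y$ to $L$, with this morphism as its only non-identity arrow. The colimit does not change, and $L$ remains connected if it was. So $y$ is a member of a solution.

\emph{Type $5^\circ$.} The cone $(1,\emptyset)$ is covered by connected cones. Since $\Gamma$ preserves coproducts and epimorphisms, the object of one of them has a global section. Restricting along it gives a connected cone $z$ with object $1$, which alone is a solution. The cone $x$ is covered by connected cones $y$ with a morphism $y\to z$. Each such morphism, as a diagram with two objects, is a solution.
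\end{proof}

Placing a solution on top of the tower gives the property that we need.

\begin{prop}\label{extension}
Let $(B,X)$ be a realized tower.
\begin{enumerate}[(i)]
\item There is a morphism $\iota:(B,X)\to(B',X')$ to a realized stage of greater height.
\item Let $U\in\cF$, let $G$ be a functor from $B$ to finite sets, and let $\gamma:G\to\Hom(U,X-)$ be a transformation. Then $U$ is covered by arrows $h:X'(t)\to U$, where $\iota:(B,X)\to(B',X')$ is as in (i), $t\in T_{B'}$, and there is $\beta:G\to B'(t,\iota-)$ with $X'(\beta g)=\gamma(g)\,h$ for all $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a solution indexed by $L$, which we may assume to be a shape. Form $B'$ by adding $L$ to $B$ as a block of degree greater than the height of $B$, with $B'(l,b)=G_l(b)$. Keep the same names, and add to each sieve $|r|$ all the arrows from $L$ to $b_r$. Then (S1) holds by construction, and (S2) is part of the definition of a solution.

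Extend $X$ by sending $l$ to $A_l$ and $g\in G_l(b)$ to $\gamma_l(g)$, and keep the sieves $R_r$. The new block is sent to a good diagram. The new members of $|r|$ are sent into $R_r$, because $\gamma_l$ takes values in $S$. So $(B',X')$ is a realized stage, which proves (i).

For (ii), $G$ is finite and the sieves $S(-,b)$ are covering. So $U$ is covered by arrows $A\to U$ along which $\gamma$ restricts to a cone $(A,G)$. Cover each of these cones by members of solutions, and apply the construction above to those solutions.
\end{proof}

\section{Relative toposes as base changes}\label{sec:main}

We now show that $\Phi$ is flat and that the fibre of $q_\tau$ at $\Phi$ is the given relative topos. This part of the argument is the same for all types.

\subsection{The fibre at the functor of realizations}

We keep the notation of Section \ref{sec:universal}. We write $p$ for $q_\tau$, and $\cC_\Phi$, $\cD_\Phi$ for the associated internal categories. The objects of $\cC_\Phi$ are the realized stages. Those of $\cD_\Phi$ are the triples $m=(B,X,t)$ with $t\in T_B$. There is a functor
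\[
\chi:\cD_\Phi\longrightarrow\cF,\qquad(B,X,t)\longmapsto X(t),
\]
which sends $w:(B',X',t')\to(B,X,t)$ to $X'(\bar w)$.

\begin{prop}\label{flat}
The functor $\Phi$ is flat. The functor $\chi$ satisfies the hypothesis of Proposition \ref{dense}, and it sends every sieve $[u]_m$ to an epimorphic family.
\end{prop}

\begin{proof}
A finite diagram in $\cC_\Phi$ is a finite diagram of realized towers, with the arrows reversed. Take a cocone on it, and extend its vertex by Proposition \ref{extension}(i). The resulting morphisms raise the height, so they form a cone in $\cC_\Phi$. Hence $\Phi$ is flat.

Let $(m_j)=(B_j,X_j,t_j)$ be a finite diagram in $\cD_\Phi$, and take a cocone $\iota_j:(B_j,X_j)\to(B,X)$. The objects $\iota_jt_j$ form a diagram in $B$. Put $G=\colim_jB(\iota_jt_j,-)$. A cone $(U\to\chi m_j)$ is the same as a transformation $G\to\Hom(U,X-)$. Apply Proposition \ref{extension}(ii). Each resulting $\beta$ is a cone from $(B',X',t)$ to the diagram $(m_j)$, whose image under $\chi$ is the given cone composed with $h$. This is the hypothesis of Proposition \ref{dense}.

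Finally, let $m$ have top object $t_0$, and let $u:(B,X)\to p(m)$. Apply Proposition \ref{extension}(ii) with $U=\chi m$, with $G=B(\iota_ut_0,-)$, and with $\gamma$ given by $X$. Each $h$ obtained is the image under $\chi$ of a member of $[u]_m$.
\end{proof}

So $\cF$ is the topos of sheaves on $\cD_\Phi$ for a topology containing $J_\Phi$. The names allow us to prove the reverse inclusion.

\begin{prop}\label{generation}
Every sieve of $\cD_\Phi$ that $\chi$ sends to an epimorphic family is $J_\Phi$-covering.
\end{prop}

\begin{proof}
Let $\rho$ be such a sieve on $m=(B,X,t)$. We use the transitivity axiom twice.

Let $R$ be the covering sieve on $X(t)$ generated by $\chi(\rho)$. Adjoin to $(B,X)$ a name for $R$, and extend the result to a stage. This gives an arrow $u:\delta\to p(m)$. Let $w:m'\to m$ belong to $[u]_m$. The stage of $m'$ contains a name on $\iota_wt$ realized by $R$, so $\chi(w)\in R$ by (S1). Thus
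\begin{equation}\label{factor}
\chi(w)=\chi(w_1)\,h\quad\text{for some $w_1:m_1\to m$ in $\rho$ and some $h:\chi m'\to\chi m_1$.}
\end{equation}
By transitivity, it suffices to prove that $w^*\rho$ is $J_\Phi$-covering whenever \eqref{factor} holds.

By Propositions \ref{flat} and \ref{extension}(i), there are arrows $u':\delta'\to p(m')$ and $u_1:\delta'\to p(m_1)$ with $p(w)u'=p(w_1)u_1$ and with $\delta'$ of greater height than $p(m_1)$. Condition \eqref{factor} is inherited by $ww'$ for every $w'\in[u']_{m'}$. By transitivity again, we may replace $w$ by such a composite. So we may assume that there is a non-identity arrow $v:p(m')\to p(m_1)$ with $p(w_1)v=p(w)$.

Write $m'=(B',X',t')$, and let $t_1$ be the top object of $m_1$. In $B'$ we have the two solid arrows of the diagram
\[
\begin{tikzcd}
t' \arrow[rr,dashed,"z"] \arrow[dr,"\bar w"'] && \iota_vt_1 \arrow[dl,"\iota_v(\bar w_1)"]\\
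& \iota_wt
\end{tikzcd}
\]
and $t'$ has greater degree than the two other objects. By \eqref{factor} and Remark \ref{operations}(c), we may adjoin an arrow $z$, realized by $h$, making the triangle commute. Extend the resulting realized tower $B^+$ to a stage. This gives an arrow $u'':\delta''\to p(m')$.

Let $w'':m''\to m'$ belong to $[u'']_{m'}$. Then $\iota_{w''}$ extends to a morphism $\kappa$ defined on $B^+$. The arrow $\kappa(z)\,\bar w''$ defines an arrow $w_2:m''\to m_1$ over $v\,p(w'')$, and the commutativity of the triangle gives $w_1w_2=ww''$. Hence $ww''\in\rho$. So $w^*\rho$ contains $[u'']_{m'}$, and is $J_\Phi$-covering.
\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{main}
For each $\tau\in\{0,\dots,5\}$ there is a finite functor $p_\tau:\cD\to\cC$ of type $\tau$, between countable categories with finite hom-sets and with $\cC$ reduced, which has the following properties. Let $f:\cF\to\cE$ be any geometric morphism between Grothendieck toposes.
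\begin{enumerate}[(i)]
\item The morphism $f$ has type $\tau$ if and only if there is a pullback square
\[
\begin{tikzcd}
\cF \arrow[r] \arrow[d,"f"'] & \widehat{\cD} \arrow[d,"C_{p_\tau}"]\\
\cE \arrow[r] & \widehat{\cC}.
\end{tikzcd}
\]
\item The morphism $f$ has type $\tau^\circ$ if and only if it is a base change of the morphism $\widehat{\cD^{\op}}\to\widehat{\cC^{\op}}$ induced by the opposite functor $p_\tau^{\op}$.
\end{enumerate}
In particular, every geometric morphism is a base change of $C_{p_0}$.
\end{thm}

\begin{proof}
Let $\sigma$ be any of the eleven types, let $f$ have type $\sigma$, and let $\Phi$ be the corresponding functor of realizations. By Propositions \ref{dense}, \ref{flat} and \ref{generation}, $\cF$ is equivalent over $\cE$ to the topos of sheaves on $(\cD_\Phi,J_\Phi)$. By Proposition \ref{fibre}, $f$ is therefore a base change of $C_{q_\sigma}$.

Now let $p_\tau$ be the disjoint union of $q_\tau$ and $(q_{\tau^\circ})^{\op}$. By Proposition \ref{qtau} and Remarks \ref{remtypes}, it has type $\tau$ and the stated finiteness properties, and its opposite has type $\tau^\circ$. Proposition \ref{easy} gives the ``if'' parts of (i) and (ii). The ``only if'' parts follow from the first paragraph, since $q_\tau$ is a summand of $p_\tau$ and $q_{\tau^\circ}$ is a summand of $p_\tau^{\op}$.
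\end{proof}

This yields a transfer principle from categories to toposes.

\begin{cor}
Consider a property of geometric morphisms which is invariant under equivalence and stable under base change. It holds for all morphisms of type $\tau$ if and only if it holds for the morphisms of presheaf toposes induced by finite functors of type $\tau$ between countable categories. It even suffices to check it for $C_{q_\tau}$.\qed
\end{cor}

The theorem also restricts to localic morphisms, and so to maps of locales.

\begin{prop}
For each type $\tau$ there is a faithful finite functor of type $\tau$ between countable categories whose base changes are exactly the localic morphisms of type $\tau$.
\end{prop}

\begin{proof}
Restrict $q_\tau$ to the stages whose underlying category is a poset. The restriction is faithful, so it induces a localic morphism \cite[A4.6]{Elephant}. Its base changes are thus localic and of type $\tau$.

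Conversely, if $f$ is localic, we can choose $\cA$ to consist of subterminal objects. All the categories $L$ in the proof of Proposition \ref{solutions} are then posets, provided that in types $3^\circ$ and $4^\circ$ we use only edges between distinct vertices. This does not change the coequalizer, since $A_i\times A_i=A_i$. Now follow each construction of a tower by the identification of parallel arrows. Realizations factor through this quotient. Stages remain stages, since a quotient of a good profunctor is good. With this modification, the proofs of Propositions \ref{extension}, \ref{flat} and \ref{generation} apply unchanged.
\end{proof}

\subsection{Presentation by Giraud topologies}

We return to relative sites. The next theorem says that every relative topos has a presentation in which all the topological information is in the base. It also characterizes each class by a condition that mentions no coverings.

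\begin{thm}\label{sites}
Let $f:\cF\to\cE$ be a relative topos and $\tau$ a type. The following are equivalent:
\begin{enumerate}[(i)]
\item The morphism $f$ has type $\tau$.
\item There are a small site $(\cC,J)$ for $\cE$ and a finite functor $p:\cD\to\cC$ of type $\tau$ such that $f$ is equivalent to the morphism $\widehat{\cD}_{J_p}\to\widehat{\cC}_J$ induced by $p$, where $J_p$ is the Giraud topology.
\end{enumerate}
In particular, every relative topos is presented by a finite functor with its Giraud topology.
\end{thm}

\begin{proof}
Propositions \ref{giraud} and \ref{easy} show that (ii) implies (i).

Conversely, let $\Phi:\bC_\tau\to\cE$ be the functor of realizations, and let $\cE_0$ be a small full generating subcategory of $\cE$. Consider the comma categories $\cC=(\cE_0/\Phi)$ and $\cD=(\cE_0/\Phi q_\tau)$. The projection $p:\cD\to\cC$ is a strict pullback of $q_\tau$, so it is finite of type $\tau$.

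The categories $\cC$ and $\cD$ are the Grothendieck constructions of internal categories of $\widehat{\cE_0}$ whose sheafifications are $\cC_\Phi$ and $\cD_\Phi$. Presheaves on a Grothendieck construction are internal presheaves, and internal presheaf toposes commute with base change \cite[B3.2, C2.5]{Elephant}. So the internal presheaf toposes $[\cC_\Phi^{\op},\cE]$ and $[\cD_\Phi^{\op},\cE]$ are the pullbacks of $\widehat{\cC}$ and $\widehat{\cD}$ along the inclusion $\cE\hookrightarrow\widehat{\cE_0}$. This makes the right-hand square below a pullback:
\[
\begin{tikzcd}
\cF \arrow[r,hook] \arrow[d,"f"'] & {[\cD_\Phi^{\op},\cE]} \arrow[r,hook] \arrow[d] & \widehat{\cD} \arrow[d,"C_p"]\\
\cE \arrow[r,hook] & {[\cC_\Phi^{\op},\cE]} \arrow[r,hook] & \widehat{\cC}.
\end{tikzcd}
\]
Since $\cC_\Phi$ is cofiltered, its inhabited sieves form a topology whose sheaves are the constant presheaves. This gives the lower left inclusion, which is a morphism over $\cE$. The Giraud topology on $\cD_\Phi$ associated with this topology is $J_\Phi$. So the left-hand square is a pullback, by Proposition \ref{giraud} applied over $\cE$ and by the proof of Theorem \ref{main}.

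The bottom composite is an inclusion, so it identifies $\cE$ with $\widehat{\cC}_J$ for some topology $J$. The outer rectangle is a pullback, and Proposition \ref{giraud} gives $\cF\simeq\widehat{\cD}_{J_p}$ over $\cE$.
\end{proof}

\begin{remark}
The presentations of \cite{CZ,BC1,BC2} use functors with strong lifting properties and arbitrary topologies containing the Giraud topology. Theorem \ref{sites} gives the opposite normal form, in which the topology is minimal and the functor carries the geometry. By Remark \ref{interval}, one cannot in general have both a fibration and the Giraud topology.
\end{remark}

\subsection{The duality between open and proper morphisms}

Finally, the results above allow us to define the dual of a class of geometric morphisms, without referring to the definition of that class.

\begin{defn}
Let $\cK$ be a class of geometric morphisms. Its \emph{dual} $\cK^\vee$ is the class of all base changes of the morphisms $C_{p^{\op}}$, where $p$ ranges over the finite functors with reduced base such that $C_p\in\cK$.
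\end{defn}

\begin{thm}
The dual of the class of morphisms of type $\tau$ is the class of morphisms of type $\tau^\circ$. Thus the class of all geometric morphisms is self-dual, and the operation $\cK\mapsto\cK^\vee$ exchanges:
\begin{enumerate}[(i)]
\item open morphisms and proper morphisms;
\item open surjections and proper surjections;
\item locally connected morphisms and tidy morphisms;
\item connected locally connected morphisms and connected tidy morphisms;
\item totally connected morphisms and local morphisms.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p$ be a finite functor with reduced base such that $C_p$ has type $\tau$. By Proposition \ref{converse}, $p$ has type $\tau$. So $p^{\op}$ has type $\tau^\circ$, and so do all the base changes of $C_{p^{\op}}$, by Proposition \ref{easy}.

Conversely, every morphism of type $\tau^\circ$ is a base change of $C_{q_{\tau^\circ}}$. The opposite of $q_{\tau^\circ}$ is a finite functor of type $\tau$ with reduced base, so it induces a morphism of type $\tau$.
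\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item This duality acts on classes and on their universal families. It does not attach a dual to an individual topos, because a point of $\widehat{\cC}$ does not in general determine a point of $\widehat{\cC^{\op}}$.
\item The functor of Remark \ref{interval} has types $3$ and $3^\circ$ at once. We do not know whether every morphism that is both locally connected and tidy is a base change of a finite functor having both types.
\end{enumerate}
\end{remarks}

\end{document}
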